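\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Generalized Ramsey numbers of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(K_n,C_{[k,\ell]},3)$ be the least number of colors in an edge-coloring of $K_n$ that gives at least three colors to each cycle of length between $k$ and $\ell$. Bal, Bennett, Heath and Zerbib proved that this number is $\frac{n}{k-2}+o(n)$ when $\ell\le \frac{\log\log n}{2\log k}$. For $k=4$ we extend the range to $\ell\le\frac1{10}\sqrt{\log n/\log\log n}$ for all large $n$, and to $\ell\le\log_2 n$ for infinitely many $n$. The latter range is best possible up to a factor $2+o(1)$. For every fixed $k$ we more than double the known range, and we show that the formula is false once $\ell\ge 10\log_2 n$.
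\end{abstract}

\section{Introduction}

For a graph $G$ and a family of graphs $\HH$, let $f(G,\HH,q)$ denote the least number of colors in an edge-coloring of $G$ under which no copy of a member of $\HH$ has fewer than $q$ colors. These generalized Ramsey numbers go back to Erd\H{o}s and Shelah. They were studied systematically by Erd\H{o}s and Gy\'arf\'as~\cite{EGy} for cliques, and by Axenovich, F\"uredi and Mubayi~\cite{AFM} in general.

Several of them have recently been determined asymptotically. Bennett, Cushman, Dudek and Pra\l at~\cite{BCDP} proved that $f(K_n,K_4,5)=\frac56n+o(n)$ by coloring most edges with a random process and the rest with the Local Lemma. Joos and Mubayi~\cite{JM} carried out the first of these stages using conflict-free hypergraph matchings~\cite{DP,GJKKL}, and also obtained
\[
f(K_n,C_4,3)=\frac12n+o(n).
\]
Write $C_{[k,\ell]}=\{C_k,\dots,C_\ell\}$. Bal, Bennett, Heath and Zerbib~\cite{BBHZ} showed that for fixed $k\ge4$,
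\begin{equation}\label{eq:formula}
f(K_n,C_{[k,\ell]},3)=\frac{n}{k-2}+o(n)
\end{equation}
whenever $k\le\ell\le\frac{\log\log n}{2\log k}$. Lane and Morrison~\cite{LM} independently proved \eqref{eq:formula} for fixed $\ell$. The later work of Joos, Mubayi and Smith~\cite{JMS} on tight cycles, and of Bal and Bennett~\cite{BB} on bipartite host graphs, also concerns cycles of fixed length.

The double logarithm comes from the method. In the natural encoding, the normalized number of conflicts through a colored clique is of order $(k-2)^\ell$, and the theorem of~\cite{GJKKL} needs this number to be smaller than $\log n$. Our main result goes well beyond this restriction when $k=4$. All logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:main}
For $4\le\ell\le\frac1{10}\sqrt{\frac{\log n}{\log\log n}}$, we have
\[
f(K_n,C_{[4,\ell]},3)=\frac12n+o(n).
\]
\end{theorem}

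For special values of $n$ we reach cycles of logarithmic length, with an explicit error term.

\begin{theorem}\label{thm:special}
Let $n=4^r-1$, where $r$ is an odd prime. For $4\le\ell\le\log_2n$, we have
\[
f(K_n,C_{[4,\ell]},3)=\frac12n+O(n^{5/6}).
\]
\end{theorem}

Both proofs start from an explicit coloring whose colors are the subgroups of order three in $SL_2(\F_{2^r})$. The matrices involved are those that define the Hall planes~\cite{Hall}, and we exclude short cycles by a degree argument of the kind used by Tillich and Z\'emor~\cite{TZ} for Cayley graphs of the same group. To handle all $n$ we take a power of this coloring. This splits almost all of $K_n$ into sparse graphs which can be colored independently of one another.

For larger $k$ our gain is only a constant factor, namely $\frac{2\log k}{\log(k-2)}-o(1)$, which exceeds $2$. Here we follow the approach of~\cite{BBHZ,LM} with a tighter count of the conflicts.

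\begin{theorem}\label{thm:generalk}
For fixed $k\ge4$, the estimate \eqref{eq:formula} holds whenever
\[
k\le\ell\le\frac{\log\log n-2\log\log\log n}{\log(k-2)}.
\]
\end{theorem}

Our last result shows that \eqref{eq:formula} cannot be extended past logarithmic length. In particular, the range in Theorem~\ref{thm:special} is optimal up to a factor $2+o(1)$.

\begin{theorem}\label{thm:limit}
Fix $k\ge4$ and $\eps>0$. There is $\delta>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(i)] If $\ell\ge10\log_2n$, then $f(K_n,C_{[k,\ell]},3)\ge 1.01\,\frac{n}{k-2}$.
\item[(ii)] If $\ell\ge(2+\eps)\log_2n$, then $f(K_n,C_{[4,\ell]},3)\ge(\frac12+\delta)n$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:tools} collects our tools. Theorems~\ref{thm:main} and~\ref{thm:special} are proved in Section~\ref{sec:four}, Theorem~\ref{thm:generalk} in Section~\ref{sec:generalk}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.

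\section{Tools}\label{sec:tools}

\subsection{The Local Lemma}

We use two standard consequences of the asymmetric Lov\'asz Local Lemma (see~\cite{AS}). They follow by giving an event $E$ the weight $2\Pr(E)$ and the weight $2^{|E|}\Pr(E)$, respectively.

\begin{lemma}\label{lem:LLL}
Consider finitely many independent random variables and finitely many bad events, where each event $E$ is determined by a specified nonempty set of $|E|$ variables. With positive probability no bad event occurs, provided that one of the following holds.
\begin{enumerate}
\item[(a)] For each bad event $E$, the bad events sharing a variable with $E$, including $E$ itself, have total probability at most $1/4$.
\item[(b)] For each variable, the sum of $2^{|E|}\Pr(E)$ over the bad events $E$ involving it is at most $1/2$.
\end{enumerate}
\end{lemma}

\subsection{Colorings and matchings in hypergraphs}

The next result is a case of the theorem of Pippenger and Spencer~\cite{PS}; see~\cite{Kahn} for the version in terms of maximum degree. A hypergraph is \emph{linear} if any two edges share at most one vertex.

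\begin{theorem}\label{thm:PS}
The edges of a linear $3$-uniform hypergraph with maximum degree at most $\Delta$ can be partitioned into $(1+o(1))\Delta$ matchings, where $o(1)\to0$ as $\Delta\to\infty$.
\end{theorem}

The rest of this subsection is needed only for Theorem~\ref{thm:generalk}. We identify a hypergraph with its edge set, and write $\Delta_j$ for the largest number of edges containing a set of $j$ vertices. A \emph{conflict system} for $\HH$ is a hypergraph $\CC$ whose vertices are the edges of $\HH$. Its edges are called \emph{conflicts}, and $\CC^{(j)}$ is the set of conflicts of size $j$. We call $\CC$ \emph{$(d,\ell,\Gamma,\eps)$-bounded} if
\begin{enumerate}
\item[(C1)] all conflicts have size between $3$ and $\ell$;
\item[(C2)] $\sum_j\Delta_1(\CC^{(j)})/d^{j-1}\le\Gamma$, and at most $\Gamma$ different sizes occur;
\item[(C3)] $\Delta_{j'}(\CC^{(j)})\le d^{j-j'-\eps}$ for $2\le j'<j\le\ell$.
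\end{enumerate}
A family $\ZZ$ of matchings of size $j\le\ell$ in $\HH$ is \emph{trackable} if
\begin{enumerate}
\item[(W1)] $|\ZZ|\ge d^{j+\eps}$;
\item[(W2)] for $1\le j'<j$, any $j'$ edges lie together in at most $|\ZZ|/d^{j'+\eps}$ members of $\ZZ$;
\item[(W3)] for distinct edges $e,e'$ in a common member of $\ZZ$ and $1\le j'<\ell$, at most $d^{j'-\eps}$ sets of size $j'$ are completed to a conflict both by $e$ and by $e'$;
\item[(W4)] no member of $\ZZ$ contains a conflict.
\end{enumerate}
The following is the theorem of Glock, Joos, Kim, K\"uhn and Lichev used in~\cite{BBHZ}, specialized to indicator test functions.

\begin{theorem}[\cite{GJKKL}, Theorem 3.3]\label{thm:GJKKL}
Fix $u\ge2$, let $\eps>0$ be small enough in terms of $u$, and let $d$ be large enough in terms of $u$ and $\eps$. Let $\ell\ge3$, $\Gamma\ge1$ and $0<\mu\le1/\ell$ satisfy $\mu^{-\Gamma\ell}\le d^{\eps^2}$. Let $\HH$ be a $u$-uniform hypergraph on at most $\exp(d^{\eps^2/\ell})$ vertices, with all degrees in $[(1-d^{-\eps})d,d]$ and with $\Delta_2(\HH)\le d^{1-\eps}$. Let a $(d,\ell,\Gamma,\eps)$-bounded conflict system and at most $\exp(d^{\eps^2/\ell})$ trackable families be given.

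Then $\HH$ has a matching $\MM$ of size $(1-\mu)|V(\HH)|/u$ which contains no conflict and which, for each given family $\ZZ$ of matchings of size $j$, contains $(1\pm d^{-\eps/900})(|\MM|/|\HH|)^j|\ZZ|$ members of $\ZZ$.
\end{theorem}

\subsection{Coloring with cliques}

Fix $s\ge3$. A \emph{$K_s$-coloring} of a graph is a coloring of some of its edges in which each color class is a vertex-disjoint union of copies of $K_s$, called \emph{blocks}. A \emph{ring} of length $j$ is a cyclic sequence of $j\ge4$ blocks, alternating between two colors, in which consecutive blocks share exactly one vertex and all other pairs are disjoint. The $j$ shared vertices are the \emph{links} of the ring.

\begin{lemma}\label{lem:ring}
If a $K_s$-coloring has no ring of length at most $\ell$, then every fully colored cycle of length between $s+1$ and $\ell$ has at least three colors.
\end{lemma}

\begin{proof}
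Such a cycle is too long to lie in a block, so it is not monochromatic. Suppose it has exactly two colors, and form the bipartite intersection graph of the blocks in these colors. Two blocks share at most one vertex, so the vertices at which the cycle changes color correspond to distinct edges of this graph. These edges form a closed trail of length at most $\ell$. A shortest cycle of the intersection graph is induced, and so it is a ring of length at most $\ell$.
\end{proof}

As in~\cite{BBHZ,BCDP,JM,LM}, we finish each coloring with the Local Lemma. We need a version in which the uncolored edges are first divided into classes. Suppose we have a $K_s$-coloring of $K_n$, whose colors we call \emph{old}, and a partition of the uncolored edges into graphs $L_1,\dots,L_p$ of maximum degree at most $\Delta$. For $e\in L_i$ and $m\ge2$, let $a_m(e)$ be the number of $2m$-cycles through $e$ whose edges lie alternately in $L_i$ and in a single old color class. Then
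\begin{equation}\label{eq:percolor}
\text{each old color contributes at most $s^m\Delta^{m-2}$ to $a_m(e)$.}
\end{equation}
Indeed, such a cycle is determined by the first $2m-3$ steps from one end of $e$, together with the old edge at the other end.

\begin{lemma}\label{lem:complete}
In this setting, suppose that there are at most $n$ old colors and that $D\ge1$ satisfies
\[
\Delta\le D,\qquad p\Delta^2\le D^2,\qquad n\Delta^2\le D^3,\qquad a_2(e)\le D,\qquad a_3(e)\le D^2
\]
for all uncolored edges $e$. Then these edges can be colored with $O_s(pD)$ new colors so that every cycle containing one of them has at least three colors.
\end{lemma}

\begin{proof}
Give each $L_i$ its own palette of $R=\lceil100s^2D\rceil$ new colors, and color the edges independently and uniformly from their palettes. The bad events are as follows.
\begin{enumerate}
\item Two adjacent edges of some $L_i$ get the same color. This has probability $1/R$, and each edge is in at most $2D$ such events.
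\item In a $2m$-cycle alternating between $L_i$ and $L_{i'}$, where possibly $i=i'$, both perfect matchings become monochromatic. This has probability $R^{-(2m-2)}$, and each edge is in at most $p\Delta^{2m-2}\le D^{2m-2}$ such events.
\item The $m$ uncolored edges of a cycle counted by some $a_m(e)$ get the same color. This has probability $R^{-(m-1)}$. Each edge is in at most $s^mD^{m-1}$ such events, by assumption if $m\le3$, and by \eqref{eq:percolor} and $n\Delta^{m-2}\le D^{m-1}$ if $m\ge4$.
\end{enumerate}
The sum in Lemma~\ref{lem:LLL}(b) is therefore at most
\[
\frac{8D}{R}+\sum_{m\ge2}4^m\Big(\frac DR\Big)^{2m-2}+\sum_{m\ge2}(2s)^m\Big(\frac DR\Big)^{m-1}<\frac12,
\]
so some coloring avoids all the bad events. In it, each new color class is a matching, and each cycle of new edges has at least three colors.

Suppose that a cycle uses exactly one new color and one old color. It consists of $m$ new edges separated by $m$ nontrivial old paths, each inside a block. The ends of a new edge never lie in a common block, so $m\ge2$. Replacing each old path by the edge joining its ends gives a bad event of the third kind, a contradiction.
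\end{proof}

\section{Cycles of length at least four}\label{sec:four}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:special}.

\subsection{Lower bound}

We recall the argument of~\cite{BBHZ,LM}, which applies to every $k$. A monochromatic path on $k$ vertices closes to a $C_k$ with at most two colors. So, by the Erd\H{o}s--Gallai theorem for paths~\cite{EGa}, each color class has at most $(k-2)n/2$ edges. Hence, for $n\ge k$,
\begin{equation}\label{eq:lower}
f(K_n,C_{[k,\ell]},3)\ge\frac{n-1}{k-2}.
\end{equation}

\subsection{An algebraic coloring}

Let $r$ be an odd prime, and set
\[
q=2^r,\qquad X=\F_q^2\setminus\{0\},\qquad \JJ=\{\alpha\in SL_2(\F_q):\tr\alpha=1\}.
\]
By the Cayley--Hamilton theorem, each $\alpha\in\JJ$ satisfies $\alpha^2=\alpha+I$. Thus $\alpha^3=I$ and $\alpha^{-1}=\alpha+I\in\JJ$. As $r$ is odd, $z^2+z+1$ has no root in $\F_q$, so $\alpha$ has no eigenvector in $X$. Its orbits on $X$ are therefore triples $\{x,\alpha x,x+\alpha x\}$ of pairwise independent vectors.

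For independent $x,y\in X$ there is exactly one $\alpha\in\JJ$ with $\alpha x=y$, namely the map sending $x$ to $y$ and $y$ to $x+y$. We give the edge $xy$ the color $\{\alpha,\alpha^{-1}\}$, which does not depend on the order of $x$ and $y$. This defines a $K_3$-coloring of the complete graph on $X$ with $|\JJ|/2=\binom q2$ colors. The next lemma shows that it has no ring of length less than $2r$.

\begin{lemma}\label{lem:words}
Let $\alpha,\beta\in\JJ$ with $\beta\notin\{\alpha,\alpha^{-1}\}$, and let $1\le m<r$. For any choice of signs, the product $w=\alpha^{\pm1}\beta^{\pm1}\cdots\alpha^{\pm1}\beta^{\pm1}$ of $2m$ factors fixes no vector of $X$.
\end{lemma}

\begin{proof}
For $\gamma\in SL_2(\F_q)$ we have $\det(\gamma+I)=\tr\gamma$, so $\gamma$ fixes a vector of $X$ if and only if $\tr\gamma=0$.

Put $t=\tr(\alpha\beta)$, so that $\tr(\alpha\beta^{-1})=\tr(\alpha\beta+\alpha)=t+1$. Distinct members of $\JJ$ agree on no vector of $X$, so neither $\alpha\beta$ nor $\alpha\beta^{-1}$ fixes one. Hence $t\notin\F_2$. Since $r$ is prime, $t$ has degree $r$ over $\F_2$. It therefore suffices to show that $\tr w$ is the value at $t$ of a monic polynomial of degree $m$ over $\F_2$.

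Let $\tau_j=\tr((\alpha\beta)^j)$. Then $\tau_0=0$, $\tau_1=t$ and $\tau_{j+1}=t\tau_j+\tau_{j-1}$. So for $j\ge1$, $\tau_j$ is a monic polynomial in $t$ of degree $j$ over $\F_2$.

We claim that the trace of any product of $j$ factors from $\{\alpha,\beta\}$ is a polynomial in $t$ over $\F_2$ of degree at most $j/2$. If two cyclically adjacent factors are equal, this follows by induction from $\alpha^2=\alpha+I$, $\beta^2=\beta+I$ and the cyclic invariance of the trace. Otherwise the product is $I$, $\alpha$, $\beta$ or a cyclic shift of $(\alpha\beta)^{j/2}$, and the claim holds again.

Now expand $w$ using $\alpha^{-1}=\alpha+I$ and $\beta^{-1}=\beta+I$. We obtain $(\alpha\beta)^m$ plus products of fewer than $2m$ factors. So $\tr w$ is $\tau_m$ plus terms of degree less than $m$, as required.
\end{proof}

\subsection{Upper bound}

For positive integers $N$ and $b$, let $B(N,b)$ be the graph on $\Z_3^N\times\Z_b$ in which two vertices are adjacent if they differ in each of the first $N$ coordinates. It is regular of degree $2^Nb$, so its density is about $(2/3)^N$. The following theorem reduces our problem to coloring this graph.

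\begin{theorem}\label{thm:product}
Let $r$ be an odd prime, let $q=2^r$, and suppose that $4\le\ell<2r$ and $N\le q^{1/3}$. Suppose that all edges of $B(N,b)$ can be given a $K_3$-coloring with $h\le2^Nb$ colors and no ring of length at most $\ell$. Then, for $n=b(q^2-1)^N$,
\[
f(K_n,C_{[4,\ell]},3)\le\binom q2^Nh+O(Nq^{-1/3}n),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Take $X^N\times[b]$ as the vertex set of $K_n$. We color in two stages.

\emph{First stage.} Call an edge \emph{generic} if, for every $i\in[N]$, the $i$th coordinates of its ends are independent. Its \emph{type} is the sequence of the colors of these $N$ pairs in the algebraic coloring. The edges of any one type form a vertex-disjoint union of copies of $B(N,b)$. We give each type its own $h$ colors, and use the assumed coloring on each copy. The result is a $K_3$-coloring with $\binom q2^Nh\le n$ colors.

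This coloring has no ring of length at most $\ell$. A ring whose colors have the same type would lie in one copy of $B(N,b)$. If the two types have different entries $\{\alpha,\alpha^{-1}\}$ and $\{\beta,\beta^{-1}\}$ in position $i$, then the $i$th coordinates of the links form a closed walk whose steps are alternately $\alpha^{\pm1}$ and $\beta^{\pm1}$. This contradicts Lemma~\ref{lem:words}. By Lemma~\ref{lem:ring}, every cycle of generic edges with length in $[4,\ell]$ has at least three colors.

\emph{Second stage.} By a \emph{line} we mean a one-dimensional subspace of $\F_q^2$. For an uncolored edge, let $i$ be the first position in which its ends have dependent coordinates, say $x$ and $\lambda x$. We call $\F_qx$ the \emph{line} of the edge and $\{\lambda,\lambda^{-1}\}$ its \emph{ratio}, where $\lambda=1$ is allowed. Label the $q+1$ lines by distinct elements of $\Z_{q+1}$, and do the same for the $q/2$ ratios. Put the edge in the class $L_{i,j}$, where $j\in\Z_{q+1}$ is the sum of the labels of its line and its ratio.

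Within a class, the line and the ratio of an edge determine each other. There are $p=N(q+1)$ classes, each of maximum degree at most $\Delta=2n/(q^2-1)$. Fix $e\in L_{i,j}$, with $i$th coordinates $x$ and $\lambda_1x$, and with line $\Lambda_1$. To estimate $a_2(e)$ and $a_3(e)$ we look only at $i$th coordinates. Let $\{\alpha,\alpha^{-1}\}$ denote the $i$th entry of the type of the old color on the cycle being counted.

In a cycle counted by $a_2(e)$, the other edge of $L_{i,j}$ has coordinates $\alpha^{\pm1}x$ and $\lambda_1\alpha^{\pm1}x$. These are dependent, so the signs agree. That edge then has the same ratio as $e$ but a different line, which is impossible. Thus $a_2(e)=0$.

Now traverse a cycle counted by $a_3(e)$, starting with the step from $x$ to $\lambda_1x$. Its three edges in $L_{i,j}$ have lines $\Lambda_1,\Lambda_2,\Lambda_3$ and multiply the $i$th coordinate by scalars $\lambda_1,\lambda_2,\lambda_3$. Each old edge changes the line, so these lines are distinct and form an orbit of $\alpha$. Replacing $\alpha$ by $\alpha^{-1}$ if necessary, all three old edges act as $\alpha$. Since $\alpha^3=I$, we get $\lambda_1\lambda_2\lambda_3=1$.

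There are at most $q$ choices for $\Lambda_2$, and then at most two for $\lambda_2$. These determine $\lambda_3$ and hence $\Lambda_3$. In turn $\alpha$ is determined, because $x=\alpha x+\alpha^2x$ is the unique decomposition of $x$ in $\Lambda_2\oplus\Lambda_3$. So at most $2q\cdot n/\binom q2$ old colors contribute to $a_3(e)$, and \eqref{eq:percolor} gives $a_3(e)=O(n^2/q^3)$.

Finally, $p\Delta^2=O(n^2q^{-8/3})$ and $n\Delta^2=O(n^3q^{-4})$. Hence Lemma~\ref{lem:complete} applies with $D=Cnq^{-4/3}$ for a large absolute constant $C$. It completes the coloring with $O(pD)=O(Nq^{-1/3}n)$ new colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Here $n=q^2-1$ and $\ell\le\log_2n<2r$. As $B(1,1)$ is a triangle, we may apply Theorem~\ref{thm:product} with $N=b=h=1$. It gives a coloring with $\binom q2+O(n^{5/6})$ colors, and $\binom q2\le n/2$. The lower bound is \eqref{eq:lower}.
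\end{proof}

For general $n$ we take $N$ large, so that $B(N,b)$ has very few short cycles for a graph of its degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower} and monotonicity in $\ell$, it suffices to prove the upper bound for $\ell=\lfloor\frac1{10}\sqrt{\log n/\log\log n}\rfloor$. Using Bertrand's postulate, choose an odd prime $r$ with $\ell/2<r\le\ell$, and set
\[
q=2^r,\qquad N=\lceil30\ell\log\log n\rceil,\qquad b=\left\lceil\frac{n}{(q^2-1)^N}\right\rceil,\qquad M=2^{N-1}b.
\]
For large $n$ we have $(q^2-1)^N\le4^{\ell N}\le\sqrt n$. So $b\ge\sqrt n$, and $n'=b(q^2-1)^N$ satisfies $n\le n'\le n+\sqrt n$. Also $N=O(\ell\log\ell)=o(q^{1/3})$ and $\binom q2^NM\le n'/2$. By Theorem~\ref{thm:product}, applied to $K_{n'}\supseteq K_n$, it remains to give all edges of $B=B(N,b)$ a $K_3$-coloring with $(1+o(1))M$ colors and no ring of length at most $\ell$.

Let $\TT$ be the set of triangles of $B$ whose vertices sum to zero in $\Z_3^N\times\Z_b$. Each edge of $B$ is in exactly one of them, and each vertex is in $M$ of them. For even $j\ge4$, the number of walks of length $j-1$ between two distinct vertices of $K_3$ is $(2^{j-1}+1)/3\le\frac34\cdot2^{j-2}$. Multiplying over the coordinates, we see that
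\begin{equation}\label{eq:fewcycles}
\text{each edge of $B$ lies in at most $(3/4)^N(2M)^{j-2}$ cycles of length $j$.}
\end{equation}

We will distribute $\TT$ among $P$ groups and color the groups separately. Set
\[
K=(\log n)^4,\qquad \eta=\frac1{\log n},\qquad P=\left\lfloor\frac MK\right\rfloor,\qquad \theta=\frac KP,
\]
so that $K^2\le M\theta\le2K^2$. For each $T\in\TT$ and $i\in[P]$, declare group $i$ \emph{available} to $T$ with probability $\theta$, independently. The bad events are as follows.
\begin{enumerate}
\item A given triangle has fewer than $(1-\eta)K$ available groups.
\item A given group is available to more than $(1+\eta)M\theta$ triangles at a given vertex.
\item For a given cycle of even length $j\le\ell$ whose edges lie, in order, in distinct triangles $T_1,\dots,T_j\in\TT$, and for given groups $i,i'$ (possibly equal), group $i$ is available to $T_1,T_3,\dots$ and group $i'$ is available to $T_2,T_4,\dots$.
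\end{enumerate}
There are $O(n^2)$ events of the first two kinds. By Chernoff's inequality each has probability at most $\exp(-\eta^2K/3)$, so their total probability is $o(1)$. By \eqref{eq:fewcycles}, the events of the third kind involving a fixed pair $(T,i)$ have total probability at most
\[
\sum_{j=4}^{\ell}3(3/4)^N(2M)^{j-2}P\theta^j\le3\theta K\ell(4K^2)^{\ell-2}(3/4)^N.
\]
Every bad event involves at most $M$ pairs. Hence the sum in Lemma~\ref{lem:LLL}(a) is at most
\[
o(1)+\ell(4K^2)^\ell(3/4)^N=o(1),
\]
where we used $K^2=(\log n)^8$ and $30\log(4/3)>8$. Fix an outcome in which no bad event occurs.

Now put each triangle in one of its available groups, chosen uniformly and independently. The expected number of triangles at a given vertex in a given group is at most
\[
\frac{(1+\eta)M\theta}{(1-\eta)K}\le(1+3\eta)\frac MP.
\]
Since $M/P\ge K$, Chernoff's inequality and a union bound give an outcome in which all these numbers are at most $(1+5\eta)M/P$. Each group is a linear $3$-uniform hypergraph, so Theorem~\ref{thm:PS} splits it into $(1+o(1))M/P$ matchings. Giving each matching its own color produces a $K_3$-coloring of all edges of $B$ with $(1+o(1))M$ colors.

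The links of a ring of length at most $\ell$ would form a cycle witnessing a bad event of the third kind. So there is no such ring, and the proof is complete.
\end{proof}

\section{Cycles of length at least $k$}\label{sec:generalk}

We turn to Theorem~\ref{thm:generalk}. By \eqref{eq:lower} only the upper bound is needed, and we may take $\ell$ to be the largest integer in the stated range. We apply Theorem~\ref{thm:GJKKL} with a small fixed $\eps<\frac1{2k}$ and
\[
s=k-1,\qquad g=\left\lfloor\frac{n-1}{s-1}\right\rfloor,\qquad d=\binom{n-1}{s-1},\qquad \Gamma=s(s-1)^\ell,\qquad \mu=\frac1\ell.
\]
Since $(s-1)^\ell\le\log n/(\log\log n)^2$, we have $\Gamma\ell\log(1/\mu)=o(\log n)$, and so $\mu^{-\Gamma\ell}\le d^{\eps^2}$. Moreover $d^\eps\le\sqrt n$, and $\exp(d^{\eps^2/\ell})$ grows faster than any power of $n$.

We use the hypergraph of~\cite{BBHZ,LM}. The vertex set of $\HH$ is $\binom{[n]}2\cup([n]\times[g])$, and for each $s$-set $Q\subseteq[n]$ and each color $i\in[g]$ there is an edge $(Q,i):=\binom Q2\cup(Q\times\{i\})$. Matchings in $\HH$ correspond to $K_s$-colorings with at most $g$ colors. The degrees in $\HH$ are $d$ and $g\binom{n-2}{s-2}\in[(1-s/n)d,d]$, and $\Delta_2(\HH)=O(d/n)$. The conflicts are the rings of length at most $\ell$, so (C1) holds.

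To check (C2), we count the rings of length $j$ through a given block. Choose its two links, in order, in $s(s-1)$ ways. Each of the next $j-2$ blocks, together with its next link, can be chosen in at most $(s-1)d$ ways. The last block and the second color can be chosen in at most $g\binom{n-2}{s-2}\le d$ ways. Thus $\Delta_1(\CC^{(j)})\le s(s-1)^{j-1}d^{j-1}$. Summing over $j$, and noting that $\ell\le\Gamma$, we obtain (C2).

For (C3), observe that a ring of length $j$ has $(s-1)j$ vertices, and that at most $2(s\ell)!=n^{o(1)}$ conflicts have a given vertex set and pair of colors. Suppose that $j'$ given blocks, where $2\le j'<j$, form $c\ge1$ arcs of the ring. They cover $(s-1)j'+c$ vertices. If $c=1$ they determine both colors, and otherwise at most one color remains to be chosen. In both cases the number of rings is at most $n^{(s-1)(j-j')-1+o(1)}\le d^{j-j'-\eps}$.

Next we define the families to be tracked. For $x\in[n]$, let $\ZZ_x$ consist of the $gd$ single edges $(Q,i)$ with $x\in Q$. This family is clearly trackable. For distinct $x,y\in[n]$, let $\ZZ_{xy}$ consist of the triples $\{(Q,i),(Q',i),(Q'',i')\}$ such that
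\[
i\ne i',\quad x\in Q,\quad y\in Q',\quad Q\cap Q'=\emptyset,\quad x,y\notin Q'',\quad |Q''\cap Q|=|Q''\cap Q'|=1.
\]
Then $|\ZZ_{xy}|=(1-O(1/n))g(s-1)^2d^3$, which gives (W1). One edge of $\HH$ lies in $O(d^2)$ of these triples and two edges lie in $O(d)$ of them, which gives (W2). Condition (W4) holds because conflicts have size at least four.

For (W3), suppose that a set $S$ of $j'$ blocks is completed to a ring by each of two members of a triple. The color of the missing block is determined by $S$, so these members are $(Q,i)$ and $(Q',i)$. The two end blocks of $S$ are disjoint, and each meets both $Q$ and $Q'$. So at least four of the $(s-1)j'+1$ vertices covered by $S$ lie in $Q\cup Q'$. Allowing for the choice of the second color, there are at most $n^{(s-1)j'-2+o(1)}\le d^{j'-\eps}$ such sets $S$.

Theorem~\ref{thm:GJKKL} now gives a $K_s$-coloring $\MM$ with no ring of length at most $\ell$. Since $|\MM|/|\HH|\ge(1-\mu)/d$, for large $n$ it contains at least $(1-4\mu)g$ members of each $\ZZ_x$ and at least $(1-4\mu)g(s-1)^2$ members of each $\ZZ_{xy}$. The first bound shows that the uncolored graph $L$ has maximum degree at most $\Delta=5\mu n$.

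We apply Lemma~\ref{lem:complete} with $L$ as the only class. For $xy\in L$, there are at most $g(s-1)^2$ triples $(i,x',y')$ such that $xx'$ and $yy'$ have color $i$. The members of $\ZZ_{xy}$ contained in $\MM$ give distinct such triples in which $x'y'$ is colored. Hence $a_2(xy)\le4\mu g(s-1)^2=O(\mu n)$. Also $a_3(xy)=O(\mu n^2)$ by \eqref{eq:percolor}. We may therefore take $D=C\sqrt\mu\,n$ for a constant $C=C(k)$. By Lemmas~\ref{lem:ring} and~\ref{lem:complete},
\[
f(K_n,C_{[k,\ell]},3)\le g+O(\sqrt\mu\,n)=\frac n{k-2}+o(n).
\]
This proves Theorem~\ref{thm:generalk}.

\section{Cycles of logarithmic length}\label{sec:limit}

It remains to prove Theorem~\ref{thm:limit}. For part (i), let $\ell\ge2k$ and $\rho=\lfloor(\ell-1)/4\rfloor$. We claim that an $n$-vertex graph $G$ with no cycle of length in $[k,\ell]$ satisfies
\begin{equation}\label{eq:sparse}
e(G)\le\frac{k-1}2\,n^{1+1/\rho}.
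\end{equation}

First we show that a subgraph $H\subseteq G$ of diameter at most $2\rho$ has no cycle of length at least $k$. Otherwise let $C$ be a shortest such cycle in $H$. Then $|C|>\ell\ge4\rho+1$, so two antipodal vertices of $C$ are closer in $H$ than along $C$. Cut a shortest path between them at its vertices on $C$. One of the pieces is a path, internally disjoint from $C$, that is shorter than the distance along $C$ between its ends. Together with the longer arc of $C$ it forms a cycle of length less than $|C|$ and at least $|C|/2\ge k$, a contradiction. By the Erd\H{o}s--Gallai theorem for cycles~\cite{EGa}, it follows that $e(H)\le\frac{k-1}2|V(H)|$.

Now we use the standard ball-growing argument. Let $U_j$ be the ball of radius $j$ about some vertex. There is $j$ with $0\le j<\rho$ and $|U_{j+1}|\le n^{1/\rho}|U_j|$. All edges meeting $U_j$ lie in $G[U_{j+1}]$, so deleting $U_j$ removes at most $\frac{k-1}2n^{1/\rho}|U_j|$ edges. Repeating this in the remaining graph proves \eqref{eq:sparse}.

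In a coloring with $g\ge2$ colors, the two largest classes together have at least $n(n-1)/g$ edges. Applying \eqref{eq:sparse} to their union gives
\[
f(K_n,C_{[k,\ell]},3)\ge\frac{2(n-1)}{(k-1)\,n^{1/\rho}}.
\]
If $\ell\ge10\log_2n$, then $n^{1/\rho}\le2^{2/5}+o(1)$. Part (i) follows, since $\frac{2(k-2)}{k-1}\ge\frac43>1.01\cdot2^{2/5}$.

Suppose that part (ii) fails. Then for a sequence of $n\to\infty$ there is a coloring with $g\le(\frac12+o(1))n$ colors in which every cycle of length between $4$ and $(2+\eps)\log_2n$ has at least three colors. There is no monochromatic path on four vertices. So, regarding each color class as a spanning subgraph, every component is a triangle or a star $K_{1,t}$ with $t\ge0$. Counting vertices minus edges over all components shows that the number of stars is $gn-\binom n2=o(n^2)$.

Two stars with two common leaves would contain a two-colored $C_4$. Hence $\sum t(t-1)\le n^2$, where the sum is over all stars, and so $\sum t^2\le2n^2$. By the Cauchy--Schwarz inequality, $\sum t=o(n^2)$. Thus all but $o(n^2)$ edges lie in monochromatic triangles. Each color has at most $n$ edges, so there are two colors whose triangles each cover $(1-o(1))n$ vertices.

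The bipartite intersection graph of these triangles has at most $2n/3$ vertices and $(1-o(1))n$ edges, so its average degree is at least $3-o(1)$. By the Moore bound of Alon, Hoory and Linial~\cite{AHL}, a graph with average degree $\bar d>2$ and girth $j$ has at least $(\bar d-1)^{\lfloor(j-1)/2\rfloor}$ vertices. The intersection graph therefore has a cycle of length $j$ with $4\le j\le(2+o(1))\log_2n$. The vertices shared by consecutive triangles on it form a two-colored $C_j$ in $K_n$. This contradiction proves (ii).

\section{Conclusion}

For $k=4$ and $n=4^r-1$ with $r$ prime, the length at which \eqref{eq:formula} stops holding lies between $\log_2n$ and $(2+o(1))\log_2n$. For general $n$ there remains a gap between $(\log n)^{1/2-o(1)}$ and $O(\log n)$. The loss arises because the product uses about $\ell\log\ell$ coordinates, each taking exponentially many values in $\ell$.

We were not able to get past $O(\log\log n)$ for any $k\ge5$. The proof of Lemma~\ref{lem:words} uses the fact that both elements of $\F_2$ are accounted for by the pairs with $\beta=\alpha^{\pm1}$, and we know of no substitute for this with larger blocks. It would be interesting to decide whether \eqref{eq:formula} holds for $\ell\le c_k\log n$ for every $k$ and some $c_k>0$.

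\end{document}
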